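\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Wandering domains and spiders' webs]{A sharp no wandering domains theorem for entire functions with a spider's web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Sullivan's no wandering domains theorem to large classes of entire functions that have infinitely many critical values, with no assumption on the critical orbits. For functions of regular growth with separated zeros and positive indicator, we show that there are no wandering domains if an explicit integral of the indicator is less than $1/\log 2$, and that this constant is best possible. Whatever the value of the integral, the conclusion also holds for exponential sums whose frequencies surround the origin, subject to two mild non-degeneracy conditions. For all these functions the fast escaping set is a spider's web, and we obtain a complete Branner--Hubbard theorem for its holes: a hole is a point unless it is eventually mapped onto a periodic hole containing a critical point.
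\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $f$ be a transcendental entire function, with iterates $f^n$, Fatou set $F(f)$ and Julia set $J(f)$; see \cite{B93} for the basic theory. A component of $F(f)$ is a \textit{wandering domain} if its iterates lie in distinct components of $F(f)$.

Write $M(r)=\max_{|z|=r}|f(z)|$, and take $R>0$ such that $M(r)>r$ for $r\geq R$. The \textit{fast escaping set} of Bergweiler and Hinkkanen \cite{BHi} is
\[ A(f)=\bigcup_{L\geq 0}f^{-L}(A_R(f)), \quad\text{where}\quad A_R(f)=\{z:|f^n(z)|\geq M^n(R)\text{ for }n\geq0\}. \]
It does not depend on $R$. Following Rippon and Stallard \cite{RS}, we call a connected set a \textit{spider's web} if it contains the boundaries of an increasing sequence of bounded, simply connected domains whose union is $\C$.

Osborne \cite{O} studied the components of $A(f)^c$, or `holes', when $A_R(f)$ is a spider's web. He showed that the holes with \textit{bounded} orbit obey the Branner--Hubbard conjecture for polynomials \cite{BH}, which was proved in \cite{KvS,QY}. In particular, such a hole is a point if it wanders, and it never contains a wandering domain. He also showed that there are uncountably many holes with \textit{unbounded} orbit, to which polynomial dynamics does not apply.

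Unbounded orbits are now the whole of the wandering domain problem. Using a method of Ye \cite{Y1}, it was recently proved that no entire function has a wandering domain with bounded orbit \cite{DPU,PRW,Y2}. Wandering domains with unbounded orbit do exist \cite{Ba}, and few ways of excluding them are known. Sullivan's theorem \cite{Su} extends to functions with finitely many singular values \cite{EL,GK}, and to functions with a bounded set of singular values accumulating only in $F(f)$ \cite{Y1}. Other results concern functions of a special form, or need control of the singular orbits; see \cite{B93,MR,St}. For example, consider the sums
\begin{equation}\label{sums}
f(z)=\sum_{k=0}^{p-1}a_k\exp\big(e^{2\pi ik/p}z\big),\qquad p\geq3,\quad a_k\in\C\setminus\{0\},
\end{equation}
which are among the simplest functions with a spider's web \cite{Si}. The best result known to us is due to Dourekas \cite{D}: there are no wandering domains if $p$ is even and the $a_k$ are real and equal. His proof depends on the fact that all the critical orbits are then real.

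In this paper, we exclude wandering domains, and determine all the holes that are points, without knowing anything about the critical orbits. We work with the following class. Here $B(a,r)$ is the open disc with centre $a$ and radius $r$.

\begin{definition*}
A transcendental entire function $f$ is \emph{regular} if there exist numbers $0<\sigma<\rho$ and a positive, $2\pi$-periodic Lipschitz function $h$ with the following properties. Put $H(re^{i\theta})=h(\theta)r^\rho$. For each zero $a$ of $f$ put $D_a=B(a,\exp(-|a|^\sigma))$, and let $\cD$ be the union of these discs.
\begin{enumerate}[(i)]
\item Apart from finitely many, the zeros $a$ are simple and the discs $\overline{D}_a$ are pairwise disjoint.
\item $\log|f(z)|=H(z)+O(|z|^\sigma)$ as $z\to\infty$ outside $\cD$.
\end{enumerate}
\end{definition*}

Such a function has order $\rho$, indicator $h$ and completely regular growth in the sense of \cite{Le}; for earlier work on the dynamics of functions of completely regular growth, see \cite{BC}. The sums (\ref{sums}) are regular, and so is the Weierstrass sigma function of the lattice $\Z+i\Z$. If $f$ is regular, then so is $\lambda f+g$, with the same $H$, for every $\lambda\neq0$ and every entire $g$ of order less than $\rho$. The critical values of a regular function tend to $\infty$.

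We now state our results and describe the plan of the paper. Section \ref{prelim} contains preliminary material, and in Section \ref{count} we count the critical values of a regular function. In Section \ref{fast}, we deal with the web itself.

\begin{theorem}\label{web}
If $f$ is regular, then $A_R(f)$ is a spider's web, every Fatou component is bounded, and $A(f)\subset J(f)$.
\end{theorem}

In Section \ref{holes}, we turn to the holes. Let $N(R)$ be the number of critical points $c$ with $|f(c)|<R$, and let $N^*(R)$ be the number of these for which $f(c)\in\cD$. Both are counted with multiplicity.

\begin{theorem}\label{criterion}
Let $f$ be regular of order $\rho$, and suppose that
\begin{equation}\label{crit}
\limsup_{R\to\infty}\frac{N^*(R)}{\log R}<\frac{\rho}{\log2}.
\end{equation}
Then:
\begin{enumerate}[(a)]
\item $f$ has no wandering domains;
\item a component of $A(f)^c$ is a singleton if and only if none of its iterates is a periodic component containing a critical point.
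\end{enumerate}
In particular, every wandering component of $A(f)^c$ is a singleton, and only countably many components are not singletons.
\end{theorem}

Condition (\ref{crit}) can often be read off from the indicator. Define
\[ E(f)=\frac1{2\pi}\int_0^{2\pi}\left(1+\Big(\frac{h'(\theta)}{\rho h(\theta)}\Big)^2\right)d\theta. \]

\begin{theorem}\label{main}
If $f$ is regular and $E(f)<1/\log2=1.4426\ldots$, then (a) and (b) of Theorem \ref{criterion} hold.
\end{theorem}

Note that $E(f)=1$ if $h$ is constant, as it is for the sigma function above. For the sums (\ref{sums}) we have $E(f)=(p/\pi)\tan(\pi/p)$, which is at most $4/\pi=1.273\ldots$ when $p\geq4$. Thus, for instance,
\[ \lambda(\cos z+\cosh z)+g(z) \]
has no wandering domains, for every $\lambda\neq0$ and every entire function $g$ of order less than $1$.

The reason for Theorem \ref{main} is that $2<e$. A hole that travels out to radius $R$ is surrounded there by an annulus of modulus about $R^\rho$. When we pull this annulus back, each critical point can halve its modulus, but only once, and about $\rho E(f)\log R$ critical points are available. In Section \ref{sharp}, we show that all of them can be used.

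\begin{theorem}\label{example}
For every $E>1/\log2$, there is a regular function $f$ of order $1$ with $E(f)=E$ that has a wandering domain.
\end{theorem}

These examples are small perturbations of $\cos(tz)\cosh z$, in which infinitely many critical values have been adjusted. In Section \ref{expsums}, we show that an arithmetic obstruction prevents this from happening for exponential sums.

\begin{theorem}\label{expsum}
Let $f(z)=\sum_{\mu\in\Omega}a_\mu e^{\mu z}$, where $\Omega\subset\C$ is finite and each $a_\mu\neq0$, and let $\cP$ be the convex hull of $\Omega$. Suppose that $0$ is an interior point of $\cP$, and that:
\begin{enumerate}[(i)]
\item no side of $\cP$ contains a point of $\Omega$ other than its endpoints;
\item $f'$ does not vanish on an infinite arithmetic progression.
\end{enumerate}
Then $f$ is regular, and (a) and (b) of Theorem \ref{criterion} hold. Condition (ii) is automatic if $\cP$ has no two parallel sides.
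\end{theorem}

Theorem \ref{expsum} covers the case $p=3$ of (\ref{sums}), so none of the functions (\ref{sums}) has a wandering domain. We do not know what happens for regular functions with $E(f)=1/\log2$, or whether (ii) can be dropped from Theorem \ref{expsum}.

\section{Preliminary material}
\label{prelim}

We begin with the known results that we need about spiders' webs. Part (a) and the compactness in (b) are \cite[Theorems 1.4 and 1.6]{RS}, and the rest is \cite[Theorems 1.5 and 2.5]{O}.

\begin{lemma}\label{known}
Let $f$ be a transcendental entire function, and let $R>0$ be such that $M(r)>r$ for $r\geq R$.
\begin{enumerate}[(a)]
\item If $A_R(f)^c$ has a bounded component, then $A_R(f)$ is a spider's web.
\item If $A_R(f)$ is a spider's web, then each component of $A(f)^c$ is compact and is mapped by $f$ onto a component of $A(f)^c$.
\item If $A_R(f)$ is a spider's web and $K$ is a component of $A(f)^c$ with bounded orbit, then $K$ contains no wandering domain, and $K$ is a singleton if and only if none of its iterates is a periodic component containing a critical point. Only countably many components with bounded orbit are not singletons.
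\end{enumerate}
\end{lemma}

From now until the end of Section \ref{holes}, $f$ is regular. We put $h_0=\min h$ and $h_1=\max h$, and we fix $\eps$ with
\[ 0<\eps<\min\{1,\ \rho-\sigma,\ (\rho-\sigma)/(3\rho)\}. \]
Throughout the paper, $C$ and $c$ denote positive constants that may change from line to line, and $x\asymp y$ means that $cy\leq x\leq Cy$.

Let $a$ be a large zero, and let $r_a$ be the radius of $D_a$. Since $\log|f(z)/(z-a)|$ is harmonic near $\overline{D}_a$, the estimate on $\partial D_a$ gives
\begin{equation}\label{inside}
\log|f(z)|=H(z)+\log\frac{|z-a|}{r_a}+O(|a|^\sigma),\quad\text{for }z\in D_a\setminus\{a\}.
\end{equation}
It follows that
\begin{equation}\label{upper}
\log|f(z)|\leq H(z)+C(1+|z|^\sigma),\quad\text{for }z\in\C,
\end{equation}
and that
\begin{equation}\label{mean}
\iint_{|z|<r}\big|\log|f|-H\big|\,dx\,dy=O(r^{2+\sigma}),\quad\text{as }r\to\infty.
\end{equation}
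By (\ref{upper}) and Jensen's formula, $f$ has $O(r^\rho)$ zeros in $B(0,r)$. So, for large $r$, the interval $(r,r+1)$ contains the radius of a circle about $0$ that misses $\overline{\cD}$. We call such a circle \textit{good}. Also, for large $r$,
\begin{equation}\label{maxmod}
\tfrac12h_0r^\rho\leq\log M(r)\leq2h_1r^\rho.
\end{equation}

The next lemma provides examples of regular functions. The sigma function of $\Z+i\Z$ is regular directly from the definition, because its modulus is $e^{\pi|z|^2/2}$ times a doubly periodic function.

\begin{lemma}\label{stable}
\begin{enumerate}[(a)]
\item If $f$ is regular and $g$ is entire of order less than $\rho$, then $f+g$ is regular with the same $H$.
\item Let $H(re^{i\theta})=h(\theta)r$, where $h$ is positive, periodic and Lipschitz, and let $g$ be entire. Suppose that, for some $\delta>0$, the large zeros of $g$ are simple and more than $2\delta$ apart, and that $|g(z)|\asymp e^{H(z)}$ for large $z$ at distance at least $\delta$ from the zeros. Then $g$ is regular, for any $\sigma\in(0,1)$.
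\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $g(z)/f(z)\to0$ as $z\to\infty$ outside $\cD$. By Rouch\'e's theorem, $f+g$ has one simple zero $a'$ in each $D_a$ with $a$ large, and it has no other large zeros. By (\ref{inside}), $|a'-a|/r_a\to0$. Hence $\log|(f+g)(z)/(z-a')|=H(z)+O(|a|^\sigma)$ on $\partial D_a$, and so also in $D_a$. Thus $f+g$ is regular, with $\sigma$ replaced by any $\sigma'\in(\sigma,\rho)$.

(b) In the same way, $|g(z)|\asymp|z-a|e^{H(z)}$ in $B(a,\delta)$, for each large zero $a$.
\end{proof}

We next locate the preimages of a large disc. Put $s(R)=(2\log R/h_0)^{1/\rho}$.

\begin{lemma}\label{preimages}
\begin{enumerate}[(a)]
\item For large $R$, each component of $f^{-1}(B(0,R))$ lies either in $B(0,s(R)+1)$ or in one of the discs $D_b$.
\item For each large zero $a$, the disc $D_a$ contains just one component $W_a$ of the preimage of $B(0,\exp(\frac34h_0|a|^\rho))$. It is mapped conformally onto this disc, and no other component meets $D_a$.
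\end{enumerate}
\end{lemma}

\begin{proof}
If $|z|\geq s(R)$ and $z\notin\cD$, then $|f(z)|>R$. So a component that is not contained in $B(0,s(R)+1)$ meets a disc $D_b$ whose boundary it cannot cross. This proves (a). Part (b) follows from the argument principle, since $\log|f|>\frac34h_0|a|^\rho$ on $\partial D_a$.
\end{proof}

Fix $\Lambda\geq3$ with $h_0(\Lambda/2)^\rho\geq8h_1$. By (\ref{maxmod}), there exists $r_0\geq e$ such that, for every $r\geq r_0$, we have $M(r)>\max\{r,\Lambda\}$ and there is a good circle $C_r$, with radius between $r$ and $\Lambda r$, on which
\begin{equation}\label{circle}
|f|\geq M(r)^2\geq\Lambda M(r).
\end{equation}

\begin{lemma}\label{crossing}
\begin{enumerate}[(a)]
\item If $r\geq r_0$, then every continuum that meets both $\{|z|\leq r\}$ and $\{|z|\geq\Lambda r\}$ meets $A_r(f)$.
\item If $r\geq r_0$, then every continuum that meets both $\{|z|\leq r\}$ and $\{|z|\geq\Lambda^2r\}$ meets $J(f)$.
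\item If $|z|$ is large, then $B(z,|z|^{1-\eps})$ meets $J(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call a continuum an \textit{$r$-crossing} if it lies in $\{r\leq|z|\leq\Lambda r\}$ and meets both boundary circles. Any continuum as in (a) contains an $r$-crossing $X_0$. Since $X_0$ meets $\{|z|=r\}$ and $C_r$, it follows from (\ref{circle}) that $f(X_0)$ contains an $M(r)$-crossing. Continuing, we obtain $M^n(r)$-crossings $X_n$ with $X_{n+1}\subset f(X_n)$. By compactness, there is a point $z$ with $f^n(z)\in X_n$ for all $n\geq0$, and $z\in A_r(f)$.

(b) Suppose that such a continuum lies in a Fatou component $U$. Then $U$ contains a point $z'$ with $|z'|\leq r$ and, by (a), a point $z''\in A_{\Lambda r}(f)$. So $f^n\to\infty$ locally uniformly in $U$. By Harnack's inequality, for large $n$,
\[ \log M^n(\Lambda r)\leq\log|f^n(z'')|\leq C\log|f^n(z')|\leq C\log M^n(r). \]
However, (\ref{circle}) gives $M^n(\Lambda r)\geq M^n(r)^2$ for $n\geq1$, by induction, and (\ref{maxmod}) gives $\log M(x^2)/\log M(x)\to\infty$ as $x\to\infty$. This is a contradiction.

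(c) On the ray from $0$ through $z$, take points $\zeta_1$ and $\zeta_2$ on good circles, with moduli within $1$ of $|z|$ and $|z|+\frac12|z|^{1-\eps}$ respectively. Then
\[ \log|f(\zeta_2)|-\log|f(\zeta_1)|\geq c|z|^{\rho-\eps}-C|z|^\sigma\to\infty, \]
and $|f(\zeta_1)|\geq r_0$. By (b), the image of the segment $[\zeta_1,\zeta_2]$ meets $J(f)$, and hence so does the segment.
\end{proof}

Finally, we describe how we show that a continuum is a point. Let $z_j=f^j(z_0)$, and let $V_n$ be a disc containing $z_n$. The \textit{pull-back} of $V_n$ along the orbit is the sequence $V_{n-1},\ldots,V_0$, where $V_j$ is the component of $f^{-1}(V_{j+1})$ containing $z_j$. Each $V_j$ is bounded, by Lemma \ref{preimages}(a), and simply connected, by the maximum principle. If $V_j$ contains $k_j$ critical points, counted with multiplicity, then $f:V_j\to V_{j+1}$ is proper of degree $1+k_j$. So $f^n:V_0\to V_n$ is proper of degree
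\begin{equation}\label{degree}
d=\prod_{j=0}^{n-1}(1+k_j).
\end{equation}
We fix a periodic point $p$ of $f$, and note that $p\notin V_0$ whenever some $V_j$ misses the orbit of $p$.

\begin{lemma}\label{shrink}
With this notation, let $V_n=B(w,\varrho)$ and suppose that $p\notin V_0$. Let $K$ be a continuum containing $z_0$ such that $f^n(K)\subset B(w,\eta\varrho)$. If $\tau=d\eta^{1/d}\leq1/4$, then
\[ |z-z_0|\leq32\tau|z_0-p|,\quad\text{for }z\in K. \]
\end{lemma}

\begin{proof}
Since $K$ is connected, it lies in $V_0$. Let $\phi$ be a conformal map of the unit disc onto $V_0$ with $\phi(0)=z_0$. Then $(f^n\circ\phi-w)/\varrho$ is a Blaschke product of degree $d$, whose modulus is less than $\eta$ on $\phi^{-1}(K)$. So the continuum $\phi^{-1}(K)$ is covered by $d$ pseudo-hyperbolic discs of radius $\eta^{1/d}$, centred at the zeros of this product. It contains $0$, and therefore lies in $\{|\zeta|\leq2\tau\}$. By Koebe's theorems, $|\phi'(0)|\leq4|z_0-p|$, and $|\phi(\zeta)-z_0|\leq4|\phi'(0)||\zeta|$ for $|\zeta|\leq1/2$.
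\end{proof}

\section{The number of critical values}
\label{count}

In this section, we show that $E(f)$ measures the density of the critical values.

By (\ref{mean}), the functions $r^{-\rho}\log|f(rz)|$ tend to $H$ in $L^1_{\mathrm{loc}}$, so $H$ is subharmonic. Its Riesz measure is
\[ d\nu=\frac1{2\pi}r^{\rho-1}\,dr\,(h''+\rho^2h)\,d\theta, \]
where $h''$ is understood as a measure. Integrating first in $r$, and then by parts in $\theta$, we obtain
\begin{equation}\label{mass}
\nu(\{H\leq t\})=\frac t{2\pi\rho}\int_0^{2\pi}\frac{h''+\rho^2h}{h}\,d\theta=\rho E(f)\,t.
\end{equation}

\begin{lemma}\label{counting}
We have $N(R)=\rho E(f)\log R+O((\log R)^{1-\eps})$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $n(t)$ be the number of zeros of $f$ in $\{H\leq t\}$. We first show that
\begin{equation}\label{zeros}
n(t)=\rho E(f)\,t+O(t^{1-\eps}).
\end{equation}
Put $r=t^{1/\rho}$ and $\delta=t^{-\eps}$. Since $h$ is Lipschitz, the curves $\{H=(1\pm\delta)t\}$ are at distance at least $c\delta r$ from $\{H=t\}$. So there are smooth functions $\chi^\pm$ with $|\Delta\chi^\pm|\leq C(\delta r)^{-2}$ and
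\[ 1_{\{H\leq(1-\delta)t\}}\leq\chi^-\leq1_{\{H\leq t\}}\leq\chi^+\leq1_{\{H\leq(1+\delta)t\}}. \]
By (\ref{mean}),
\[ \sum_{f(a)=0}\chi^\pm(a)-\int\chi^\pm\,d\nu=\frac1{2\pi}\iint(\log|f|-H)\,\Delta\chi^\pm\,dx\,dy=O(\delta^{-2}t^{\sigma/\rho}). \]
Together with (\ref{mass}) and the choice of $\eps$, this gives (\ref{zeros}).

Now put $t=\log R$ and $t^\pm=t\pm C_0t^{\sigma/\rho}$, where $C_0$ is a large constant. Each component of $f^{-1}(B(0,R))$ is bounded and simply connected, so the number of critical points in it is one less than the number of zeros.

If $a$ is a zero with $H(a)>t^+$, then $|f|>R$ on $\partial D_a$. The component containing $a$ therefore lies in $D_a$ and contains no critical point. Hence $N(R)\leq n(t^+)$. On the other hand, by (\ref{upper}), the connected set $\{H\leq t^-\}$ lies in a single component, so $N(R)\geq n(t^-)-1$. The result now follows from (\ref{zeros}).
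\end{proof}

\section{Fatou components in $A(f)$}
\label{fast}

In this section, we prove Theorem \ref{web}. The point is that a fast escaping orbit passes too few critical points to stay in the Fatou set.

\begin{proof}[Proof of Theorem \ref{web}]
Since $A_R(f)\supset A_r(f)$ for $r\geq R$, Lemma \ref{crossing}(a) shows that the components of the open set $A_R(f)^c$ are bounded. So $A_R(f)$ is a spider's web, by Lemma \ref{known}(a). Fatou components are bounded by Lemma \ref{crossing}(b).

Suppose now that $z_0\in A(f)\cap F(f)$. Choose $\delta>0$ with $\overline{B}(z_0,2\delta)\subset F(f)$, and put $K=\overline{B}(z_0,\delta)$ and $z_j=f^j(z_0)$. By Lemma \ref{crossing}(b), for large $n$ we have
\[ \Lambda^{-2}|z_n|<|f^n|<\Lambda^2|z_n|\quad\text{on }\overline{B}(z_0,2\delta). \]
For $z\in K$, Bloch's theorem shows that $f^n(B(z,\delta))$ contains a disc of radius $c\delta|(f^n)'(z)|$. This disc lies in $F(f)$, so Lemma \ref{crossing}(c) gives $|(f^n)'(z)|\leq C|z_n|^{1-\eps}$. Thus
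\begin{equation}\label{small}
f^n(K)\subset B(z_n,C|z_n|^{1-\eps}).
\end{equation}

Pull back $V_n=B(z_n,|z_n|/2)$ along the orbit, and put $s_j=\max\{|z_j|,r_0\}$. We claim that $V_j\subset B(0,\Lambda s_j)$ for $0\leq j\leq n$. This is clear for $j=n$. If it holds for $j+1$, then $|f|<\Lambda s_{j+1}\leq\Lambda M(s_j)$ on $V_j$. So, by (\ref{circle}), $V_j$ misses the circle $C_{s_j}$, which surrounds $z_j$. The claim follows.

Put $\alpha_j=C_1\log s_j$, where $C_1\geq1$ is a large constant. By Lemma \ref{counting},
\[ 1+k_j\leq1+N(\Lambda s_{j+1})\leq\alpha_{j+1},\quad\text{for }j\leq n-2, \]
and
\[ 1+k_{n-1}\leq1+N(2|z_n|)-N(|z_n|/2)\leq C\alpha_n^{1-\eps}. \]
So $d\leq C\alpha_n^{1-\eps}\pi_{n-1}$, where $\pi_n=\alpha_1\cdots\alpha_n$.

There are infinitely many $n$ for which $\pi_{n-1}\leq\alpha_n^{\eps/2}$. For otherwise $\pi_n\leq\pi_{n-1}^{1+2/\eps}$ for all large $n$, and then $\log\log|z_n|$ grows at most exponentially in $n$. By (\ref{maxmod}), this is impossible for a point of $A(f)$.

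For these $n$, we have $d\leq C\alpha_n^{1-\eps/2}$. By (\ref{small}), we can apply Lemma \ref{shrink} with $\eta=C|z_n|^{-\eps}$, and then
\[ \tau\leq C\alpha_n\exp(-c\alpha_n^{\eps/2})\to0. \]
So the disc $K$ is a point, which is absurd.
\end{proof}

\section{Components of $A(f)^c$ with unbounded orbits}
\label{holes}

In this section, we prove Theorems \ref{criterion} and \ref{main}. We use a device familiar from the theory of puzzles for polynomials \cite{BH,KvS,QY}: the pull-back of a suitable domain, along an orbit that enters it for the first time, meets each critical point at most once. Here the domain is one of the sets $W_a$ of Lemma \ref{preimages}, and the number of critical points involved grows with $a$.

\begin{lemma}\label{point}
If (\ref{crit}) holds, then every component $K$ of $A(f)^c$ with unbounded orbit is a singleton.
\end{lemma}

\begin{proof}
Take $z_0\in K$ and put $z_j=f^j(z_0)$. The continua $f^j(K)$ miss $A(f)$, so Lemma \ref{crossing}(a) gives
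\begin{equation}\label{thin}
f^j(K)\subset B(0,\Lambda\max\{|z_j|,r_0\}),\quad\text{for }j\geq0.
\end{equation}
In particular, the sequence $(z_j)$ is unbounded.

We first choose a suitable time. Say that the orbit \textit{drops} at $j$ if
\[ \log|z_{j+1}|<\tfrac12h_0|z_j|^\rho. \]
Let $T>|z_0|$ be the radius of a large good circle, and let $m$ be the least index with $|z_m|>T$.

The orbit must drop at some $j\geq m$. To see this, suppose that it does not, take $\kappa\in(0,1)$ with $8h_1\kappa^\rho\leq h_0$, and put $x_j=\kappa|z_j|$. If $T$ is large, then (\ref{maxmod}) gives
\[ x_{j+1}\geq\exp(\tfrac14h_0|z_j|^\rho)\geq\exp(2h_1x_j^\rho)\geq M(x_j),\quad\text{for }j\geq m. \]
So $z_m\in A(f)$, which is false.

Let $n\geq m$ be the first index at which the orbit drops. Then $|z_{j+1}|\geq2|z_j|$ for $m\leq j<n$. Since $|z_n|>T$ and the orbit drops at $n$, we have $z_n\in D_a$ for some zero $a$. The disc $D_a$ lies outside the good circle of radius $T$. It follows that
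\begin{equation}\label{first}
|z_j|\leq|z_n|\quad\text{and}\quad z_j\notin D_a,\quad\text{for }0\leq j<n.
\end{equation}
Note that $|a|\to\infty$ as $T\to\infty$.

Now put $V_{n+1}=B(0,\exp(\frac34h_0|a|^\rho))$. By (\ref{thin}) and the definition of a drop,
\begin{equation}\label{deep}
f^{n+1}(K)\subset B(0,\exp(\tfrac23h_0|a|^\rho)).
\end{equation}
Pull back $V_{n+1}$ along the orbit. By Lemma \ref{preimages}(b), $V_n=W_a\subset D_a$ and $k_n=0$.

Put $R=2|a|$. We claim that, for each $j<n$, the domain $V_j$ lies in $B(0,R)$, and that
\begin{equation}\label{where}
V_j\subset B(0,s(R)+1)\quad\text{or}\quad V_j\subset D_b\text{ for some zero }b\neq a.
\end{equation}
Indeed, suppose that $V_{j+1}\subset B(0,R)$, as is the case for $j+1=n$. Then (\ref{where}) follows from Lemma \ref{preimages}(a), where $b\neq a$ by (\ref{first}). In either case, (\ref{first}) also gives $V_j\subset B(0,R)$. This proves the claim.

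In particular, $V_j\cap V_n=\emptyset$ for $j<n$. Hence $V_0,\ldots,V_n$ are pairwise disjoint: if $V_i$ met $V_j$, where $i<j\leq n$, then applying $f^{n-j}$ would show that $V_{n-j+i}$ meets $V_n$.

Thus no critical point is counted twice in $k_0+\cdots+k_{n-1}$. Moreover, if $c\in V_j$ is a critical point, then $f(c)\in V_{j+1}$. So $f(c)$ lies either in $B(0,s(R)+1)$ or in $\cD\cap B(0,R)$. By Lemma \ref{counting},
\[ k_0+\cdots+k_{n-1}\leq N^*(R)+N(s(R)+1)=N^*(R)+O(\log\log R). \]
Since $1+k\leq2^k$, it follows from (\ref{degree}) and (\ref{crit}) that $f^{n+1}:V_0\to V_{n+1}$ has degree
\[ d\leq|a|^{\rho-\delta}, \]
where $\delta>0$ does not depend on $T$.

For large $T$, the domain $V_n$ misses the orbit of $p$. By (\ref{deep}), we can apply Lemma \ref{shrink} with $\eta=\exp(-h_0|a|^\rho/12)$, and then
\[ \tau\leq|a|^\rho\exp(-h_0|a|^\delta/12). \]
Letting $T\to\infty$, we deduce that $K=\{z_0\}$.
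\end{proof}

\begin{proof}[Proof of Theorems \ref{criterion} and \ref{main}]
Suppose that (\ref{crit}) holds. By Theorem \ref{web}, $A_R(f)$ is a spider's web, so Lemma \ref{known} applies. A component of $A(f)^c$ with unbounded orbit has no periodic iterate, and it is a singleton by Lemma \ref{point}. Together with Lemma \ref{known}(c), this proves (b) and the last sentence of Theorem \ref{criterion}.

By Theorem \ref{web} again, each Fatou component $U$ lies in a component $K$ of $A(f)^c$. As $K$ is not a singleton, its orbit is bounded. So $U$ is not a wandering domain, by Lemma \ref{known}(c). This proves (a).

Finally, $N^*(R)\leq N(R)$, so Lemma \ref{counting} shows that (\ref{crit}) holds if $E(f)<1/\log2$.
\end{proof}

\section{A wandering domain beyond the threshold}
\label{sharp}

In this section, we prove Theorem \ref{example}. The idea of keeping a disc small by sending it through a sequence of critical points appears in \cite{Bi,KS}. Here we link the critical points in order of the size of their values.

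\begin{proof}[Proof of Theorem \ref{example}]
Since $E>4/\pi$, we can choose $t>1$ with $E=\frac2\pi(t+1/t)$. Put
\[ f_0(z)=\cos(tz)\cosh z\quad\text{and}\quad H(z)=|\re z|+t|\im z|. \]
The Riesz measure of $H$ has density $t/\pi$ on the real axis and $1/\pi$ on the imaginary axis. So, by (\ref{mass}), any regular function $f$ with this $H$ has $E(f)=E$.

The zeros of $f_0$ are simple and lie on the two axes. Each derivative of $f_0$ is $O(e^H)$, and $|f_0|\asymp e^H$ at any fixed distance from the zeros. The function $f_0$ is real on both axes, so we can choose a critical point between each two consecutive large zeros on each half-axis. Label these points $c_k$, so that the real numbers $v_k=f_0(c_k)$ have non-decreasing modulus.

From $f_0'(z)/f_0(z)=\tanh z-t\tan(tz)$ we see that the $c_k$ stay a definite distance from the zeros, and that $\gamma_k=f_0''(c_k)/v_k$ satisfies $|\gamma_k|\to1+t^2$. Hence $|v_k|\asymp e^{H(c_k)}$, and the number of $k$ with $|v_k|\leq R$ is $E\log R+O(1)$. Thus
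\[ |c_k|\asymp k\quad\text{and}\quad|v_k|\asymp q^k,\quad\text{where }q=e^{1/E}<2. \]
Fix $\delta\in(0,1)$ so small that the discs of radius $4\delta$ about the large zeros and the large $c_k$ are pairwise disjoint, and so that
\begin{equation}\label{simple}
|f_0'(z)|\geq c|v_k||z-c_k|,\quad\text{for }|z-c_k|\leq\delta.
\end{equation}

Let $k_0$ be large; the constants below do not depend on it. The set
\[ X=\{x=(x_k)_{k\geq k_0}:|x_k|\leq k^{-2}\} \]
is convex, and compact in the product topology. For $x\in X$, put
\[ f_x(z)=f_0(z)+\sum_{k\geq k_0}x_k\frac{f_0'(z)}{z-c_k}. \]
By the maximum principle, $|f_0'(z)/(z-c_k)|\leq Ce^{H(z)}$ for all $z$ and $k$. So $f_x$ is entire, depends continuously on $x$, and satisfies
\[ |f_x-f_0|\leq Ce^H/k_0. \]
Hence $|f_x|\asymp e^H$ outside the discs $B(a,\delta)$ about the zeros $a$ of $f_0$ and, when $a$ is large, $f_x$ has exactly one zero in $B(a,\delta)$. By Lemma \ref{stable}(b), applied with $2\delta$, the function $f_x$ is regular with the same $H$.

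We now estimate the critical values of $f_x$. Put $\beta=(\log k_0)/k_0$, and let $k\geq k_0$ and $|z-c_k|\leq2\delta$. Treating separately the terms with $|c_k|/2<|c_j|<2|c_k|$, we obtain
\[ \sum_{j\geq k_0,\ j\neq k}\frac{|x_j|}{|z-c_j|}\leq\frac C{kk_0}+\frac{C\log k}{k^2}\leq\frac{C\beta}k. \]
So $P_k=(f_x-f_0)/v_k$ satisfies $|P_k|\leq C\beta/k$ on $B(c_k,2\delta)$, and hence $|P_k'|\leq C\beta/k$ on $\overline{B}(c_k,\delta)$. Also $P_k(c_k)=\gamma_kx_k$. By (\ref{simple}) and Rouch\'e's theorem, $f_x$ has exactly one critical point $c_k(x)$ in $B(c_k,\delta)$, and $|c_k(x)-c_k|\leq C\beta/k$. Therefore
\begin{equation}\label{value}
f_x(c_k(x))=v_k\big(1+\gamma_kx_k+O(\beta^2/k^2)\big).
\end{equation}

Let $a_k$ be a real zero of $f_0$ nearest to $v_k$. On $\partial B(a_k,\delta)$, we have $|f_x|\geq ce^{|a_k|}>|c_{k+1}(x)|$. So there is exactly one point $w_k(x)\in B(a_k,\delta)$ with
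\[ f_x(w_k(x))=c_{k+1}(x), \]
and $w_k(x)=v_k+O(1)$. Both $c_k(x)$ and $w_k(x)$ depend continuously on $x$. Define
\[ T_k(x)=x_k+\frac{w_k(x)-f_x(c_k(x))}{\gamma_kv_k}. \]
By (\ref{value}), $|T_k(x)|\leq Cq^{-k}+C\beta^2/k^2\leq k^{-2}$ if $k_0$ is large. So $(T_k)_{k\geq k_0}$ is a continuous map of $X$ into itself, and it has a fixed point $x$ by the Schauder--Tychonoff theorem. Write $f=f_x$, $c_k'=c_k(x)$ and $w_k=w_k(x)$. Then
\[ f'(c_k')=0,\quad f(c_k')=w_k\quad\text{and}\quad f(w_k)=c_{k+1}',\quad\text{for }k\geq k_0. \]

Finally, choose $Q\in(q,2)$ and put $B_k=B(c_k',\exp(-Q^k))$. If $k$ is large and $z\in B_k$, then
\[ |f(z)-w_k|\leq Cq^k\exp(-2Q^k)<1. \]
Since $|f'|\leq\exp(Cq^k)$ on $B(w_k,1)$, it follows that
\[ |f^2(z)-c_{k+1}'|\leq\exp(Cq^k-2Q^k)<\exp(-Q^{k+1}). \]
Thus $f^2(B_k)\subset B_{k+1}$ for all large $k$, and $f^n\to\infty$ uniformly on $B_k$. So $B_k$ lies in a Fatou component. This component is not eventually periodic, because all Fatou components are bounded by Theorem \ref{web}.
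\end{proof}

\textit{Remark.} By Theorem \ref{web}, this wandering domain lies in a component of $A(f)^c$ with unbounded orbit. So conclusion (b) of Theorem \ref{criterion} fails for this function too.

\section{Exponential sums}
\label{expsums}

In this section, we prove Theorem \ref{expsum} by showing that $N^*(R)=o(\log R)$. The zeros of an exponential sum lie very close to arithmetic progressions, so we must show that certain numbers are rarely very close to integers. We do this with Hankel determinants, as in the work of Kronecker and Pisot (see \cite{Sa}). We also use the following two results.

\begin{theorem*}[Ax \cite{Ax}]
If $y_1,\ldots,y_r$ are analytic functions on an interval that are linearly independent over $\Q$ modulo constants, then the field $\C(y_1,\ldots,y_r,e^{y_1},\ldots,e^{y_r})$ has transcendence degree at least $r+1$ over $\C$.
\end{theorem*}

\begin{theorem*}[Szemer\'edi \cite{Sz}]
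For each $\delta>0$ and $l\in\N$, there exists $L$ such that any subset of $L$ consecutive integers with at least $\delta L$ elements contains an arithmetic progression of length $l$.
\end{theorem*}

\begin{lemma}\label{hankel}
Let $\omega_1,\omega_2,\ldots$ be distinct elements of a torsion-free subgroup of $\C\setminus\{0\}$, with $\omega_j\to0$, and let $B_1,B_2,\ldots$ be non-zero. Suppose that $u_k=\sum_{j=1}^\infty B_j\omega_j^k$ converges absolutely for $k\geq k_1$. Let $S\subset\N$ be an infinite set such that, for every $A>0$,
\[ \operatorname{dist}(u_k,\Z)=O(e^{-Ak})\quad\text{as }k\to\infty\text{ in }S. \]
Then $S$ has density zero.
\end{lemma}

\begin{proof}
We may assume that $|\omega_j|$ is non-increasing. Choose $n$ such that $\omega=\omega_1\cdots\omega_n$ satisfies $|\omega|<1$, and such that $\theta=|\omega_{n+1}/\omega_n|<1$.

Suppose that $S$ has positive upper density. By Szemer\'edi's theorem, $S$ contains infinitely many progressions of length $2n$ with bounded common difference. So there is $d\geq1$ such that, for infinitely many $k$, all of $k,k+d,\ldots,k+(2n-2)d$ lie in $S$. Put
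\[ \Delta_k=\det\big(u_{k+(i+i')d}\big)_{0\leq i,i'<n}. \]
The entries grow at most exponentially in $k$. So, for these $k$, we have $\operatorname{dist}(\Delta_k,\Z)=O(e^{-Ak})$ for every $A$.

On the other hand, by the Cauchy--Binet formula,
\[ \Delta_k=\sum_{j_1<\cdots<j_n}\ \prod_{l=1}^nB_{j_l}\omega_{j_l}^k\prod_{l<l'}\big(\omega_{j_l}^d-\omega_{j_{l'}}^d\big)^2. \]
The term with $(j_1,\ldots,j_n)=(1,\ldots,n)$ is $B\omega^k$, where $B\neq0$ because the group is torsion-free. In every other term, $|\omega_{j_1}\cdots\omega_{j_n}|\leq\theta|\omega|$, so by absolute convergence these terms sum to $O(\theta^k|\omega|^k)$. Hence $\operatorname{dist}(\Delta_k,\Z)\sim|B||\omega|^k$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expsum}]
Put $H(z)=\max_{\mu\in\Omega}\re(\mu z)$. This is positive for $z\neq0$, because $0$ is an interior point of $\cP$.

We first recall the classical description of the zeros (see \cite{La}). To each side $[\lambda,\lambda']$ of $\cP$ there corresponds a ray from $0$ on which $\re(\lambda z)=\re(\lambda'z)=H(z)$. By (i), in a small sector about this ray,
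\[ f(z)=g(z)+O(e^{H(z)-c|z|}),\quad\text{where }g(z)=a_\lambda e^{\lambda z}+a_{\lambda'}e^{\lambda'z}. \]
Outside these sectors, a single term of $f$ dominates. By Rouch\'e's theorem, the large zeros $a$ of $f$ are simple, and each lies within $O(e^{-c|a|})$ of one of finitely many arithmetic progressions, formed by the zeros of the binomials $g$. Also $|f|\asymp e^H$ at any fixed distance from the zeros. So $f$ is regular by Lemma \ref{stable}(b), and we take $\sigma=1/2$.

The same description applies to $f'$. The large critical points of $f$ are therefore simple, and fall into finitely many sequences of the form
\[ c^*+k\tau+o(1),\quad k\to\infty. \]
Here $g'(c^*)=0$ for one of the binomials $g$, the number $\tau$ lies on the corresponding ray, and $e^{\lambda\tau}=e^{\lambda'\tau}$. Since $\lambda$ and $\lambda'$ are distinct and non-zero, $g(c^*)\neq0$ and $g''(c^*)\neq0$.

Fix one such sequence, and let $\cG$ be the multiplicative group generated by the numbers $e^{\mu\tau}$, for $\mu\in\Omega$. By splitting the sequence into finitely many residue classes, which replaces $\tau$ by a multiple, we may assume that $\cG$ is torsion-free. Then $\cG$ is a free abelian group, so there is a homomorphism $\log:\cG\to\C$ with $\exp\circ\log$ equal to the identity. Put $s_\mu=\log e^{\mu\tau}$ and
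\[ \Phi(z,u)=\sum_{\mu\in\Omega}a_\mu e^{\mu z+s_\mu u}. \]
Then $\Phi(z,k)=f(z+k\tau)$ for $k\in\Z$. Since $s_\lambda=s_{\lambda'}$,
\[ e^{-s_\lambda u}\Phi(z,u)=g(z)+\sum_{\mu\neq\lambda,\lambda'}a_\mu e^{\mu z}y_\mu,\quad\text{where }y_\mu=e^{(s_\mu-s_\lambda)u}. \]
Each $y_\mu$ tends to $0$ exponentially as $u\to+\infty$. By the implicit function theorem, the right-hand side has a critical point near $c^*$ that depends holomorphically on $(y_\mu)$ near $0$. So, for real $u\geq u_0$, the function $\Phi(\cdot,u)$ has a critical point $c(u)$, which is analytic in $u$ and tends to $c^*$. Its critical value is
\[ V(u)=e^{s_\lambda u}\,\Psi\big((y_\mu)\big), \]
where $\Psi$ is a convergent power series with $\Psi(0)=g(c^*)\neq0$.

The critical points in our sequence are $c(k)+k\tau$, and their values satisfy $|V(k)|\asymp Q^k$, where $Q=e^{H(\tau)}>1$. Expanding $\Psi$ and collecting terms, we obtain an absolutely convergent sum
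\begin{equation}\label{series}
V(u)=\sum_jA_je^{t_ju},\quad\text{for }u\geq u_0.
\end{equation}
Here the $A_j$ are non-zero, the $t_j$ are distinct elements of $\log\cG$, and each right half-plane contains only finitely many $t_j$.

We claim that (\ref{series}) has infinitely many terms. Suppose not. Then $G(z,u)=\Phi(z,u)-V(u)$ is a finite sum of exponentials of linear forms in $z$ and $u$. Let $\ell_1,\ldots,\ell_r$ be a basis of the additive group generated by these forms. The functions $e^{\pm\ell_i}$ generate over $\C$ a ring of Laurent polynomials in $r$ variables, which has unique factorisation. The elements of this ring that vanish on the curve $u\mapsto(c(u),u)$ form a prime ideal $\mathfrak p$. This ideal contains $G$ and $\partial G/\partial z$, and so it is not zero.

If $\mathfrak p$ has height $1$, then it is generated by one element $P$, which divides both $G$ and $\partial G/\partial z$. Take an integer $k\geq u_0$. The exponential sum $P(\cdot,k)$ vanishes at $c(k)$, so it has infinitely many zeros. For each such zero $z$, the point $z+k\tau$ is a critical point of $f$ with value $V(k)$. This contradicts Lemma \ref{counting}.

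So $\mathfrak p$ has height at least $2$. On the curve, the functions $e^{\ell_i}$ then generate a field of transcendence degree at most $r-2$. Adjoining the $\ell_i$, which are linear in $c(u)$ and $u$, raises this to at most $r$. By Ax's theorem, some non-zero linear form $\alpha z+\beta u$ is constant on the curve. Since $c(u)$ is bounded, $\beta=0$, and so $c(u)\equiv c^*$. Hence $f'(c^*+k\tau)=0$ for all large $k$, contrary to (ii). This proves the claim.

Now suppose that $V(k)\in\cD$, where $k$ is large. Then $V(k)$ lies within $O(\exp(-cQ^{k/2}))$ of one of finitely many fixed progressions $b+\tau'\Z$. For each of these progressions, the claim allows us to apply Lemma \ref{hankel} to
\[ u_k=(V(k)-b)/\tau', \]
the numbers $\omega_j$ being the $e^{t_j}$, with $1$ possibly added or removed. It follows that $\{k:V(k)\in\cD\}$ has density zero. Since $|V(k)|\asymp Q^k$, and there are only finitely many sequences of critical points, we have $N^*(R)=o(\log R)$. So Theorem \ref{criterion} applies.

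Finally, suppose that (ii) fails, so that $f'(z_0+k\tau)=0$ for all $k\geq0$, for some $z_0$ and some $\tau\neq0$. In the sum
\[ \sum_{\mu\in\Omega}\mu a_\mu e^{\mu z_0}(e^{\mu\tau})^k, \]
the terms with equal values of $e^{\mu\tau}$ must then cancel. So $\re(\mu\tau)$ attains both its maximum and its minimum over $\Omega$ at two or more points, and $\cP$ has two parallel sides.
\end{proof}

\textit{Remark.} The Riesz measure of this $H$ has density $|\lambda-\lambda'|/(2\pi)$ on the ray corresponding to the side $[\lambda,\lambda']$. So (\ref{mass}) gives
\[ E(f)=\frac1{2\pi}\sum_{\text{sides of }\cP}\frac{\text{length of the side}}{\text{distance from $0$ to the line containing it}}. \]
For a regular $p$-gon centred at $0$, this is the value $(p/\pi)\tan(\pi/p)$ stated in Section \ref{intro}. When $E(f)<1/\log2$, Theorem \ref{main} shows that (ii) is not needed, and that any entire function of order less than $1$ may be added to $f$.

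\end{document}
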